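\documentclass{amsart}
\usepackage{amsmath,amssymb,dsfont,mathrsfs,geometry}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\title[The cost of fractional memory]{Discrete-type approximations for non-Markovian optimal stopping and control: the cost of fractional memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we determine the cost of approximating optimal stopping and control problems driven by a fractional Brownian motion with Hurst index $H\neq\frac12$. The smallest Markov chain which reproduces, within $\epsilon$, the optimal stopping values of all Lipschitz reward functionals has $\exp(\Theta(\log^3(1/\epsilon)))$ nodes. In particular, no recombining tree of polynomial size can do so, and even nonlinear Markovian lifts need at least a multiple of $\log^2(1/\epsilon)$ factors. For control problems with a finite-dimensional state, we give a deterministic algorithm of cost $\exp(O(\log^3(1/\epsilon)))$. Under the Exponential Time Hypothesis, no algorithm of any kind improves this exponent by more than a factor of order $(\log\log(1/\epsilon))^2$. For $H=\frac12$, both the size and the cost are polynomial.
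\end{abstract}
\maketitle

\section{Introduction}

The value of an optimal stopping problem with reward process $Z$ is
\begin{equation}\label{snell}
S=\sup_{\tau}\E[Z(\tau)],
\end{equation}
where $\tau$ runs over the stopping times of a given filtration. A stochastic control problem adds a second supremum, over the ways of steering $Z$. When $Z$ is a function of a Markov state of fixed dimension and the data are Lipschitz, the numerical theory has a simple outline. One replaces the state by a Markov chain on a grid, whose paths recombine. Backward induction then returns the value within $\epsilon$, at a cost which is polynomial in $1/\epsilon$ (see e.g.\ \cite{chow,krylov}).

For a fractional Brownian motion (FBM) $B_H$ with $H\ne\frac12$, the law of the future depends on the whole past. Le\~ao, Ohashi and Russo \cite{LOR} identify this infinite-dimensional state as the main obstacle in (\ref{snell}). They construct a convergent discrete-type approximation, which is turned into a regression scheme in \cite{partII} and extended to control problems in \cite{LOS,LOSS}. Its state is the entire discrete history, and the work guaranteed by the error bounds in \cite{LOR} is exponential in a power of $1/\epsilon$. The binary trees of \cite{sottinen,horvath} do not recombine either. Neural networks \cite{becker} and signatures \cite{BHRS} perform well in experiments, but these works give no bound on the cost. The simulation method of Goldberg and Chen \cite{goldberg} applies to general stopping problems, with a bound which is exponential in $\epsilon^{-2}$.

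The memory of FBM can be compressed. Markovian lifts \cite{carmona,abijaber} replace the fractional kernel by a sum of $D$ exponentials, and Bayer and Breneis \cite{breneis} reach an error $e^{-c\sqrt D}$. This leaves about $\log^2(1/\epsilon)$ factors. A basic question remains. Can a better approximation, or a better algorithm, bring fractional models down to the polynomial cost of Markovian ones?

The goal of this paper is to answer this question and to find the true order of the cost. Let $\mathcal N(\epsilon)$ be the smallest number of nodes of a Markov chain which reproduces (\ref{snell}) within $\epsilon$ for all Lipschitz functionals of $B_H$, the class of rewards studied in \cite{LOR}. Theorem \ref{th1} states that, for every $H\neq\frac12$,
$$
c\log^3(1/\epsilon)\le \log\mathcal N(\epsilon)\le C\log^3(1/\epsilon).
$$
Theorem \ref{th2} concerns arbitrary algorithms. Control problems driven by $B_H$ can be solved at cost $\exp(C\log^3(1/\epsilon))$. Under the Exponential Time Hypothesis (ETH), they cannot be solved at cost
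$$
\exp\Big(c\,\frac{\log^3(1/\epsilon)}{(\log\log(1/\epsilon))^2}\Big).
$$
This holds already for steering a point in the plane with a bounded scalar control, when the running reward depends only on time, on the position and on the \emph{current} value of $B_H$. For $H=\frac12$ these problems have polynomial cost, so the change is caused by memory alone.

The methodology rests on one property of FBM, Proposition \ref{memory}. There are about $\log^3(1/\epsilon)$ forecasts of the future path which are settled one after the other. Each of them receives a large random shock during its own time slot, and hardly moves afterwards. Thus FBM keeps a record of a long sequence of random challenges, and the record can be checked by betting on the future path. Counting the possible records gives Theorem \ref{th1}. Using them as the challenges of an interactive proof gives Theorem \ref{th2}.

The upper bounds are close to what \cite{breneis} suggests, and the dyadic compression behind them is borrowed from fast summation and convolution methods \cite{greengard,lubich}. The lower bounds are the main contribution. Root-exponential barriers are classical in rational approximation \cite{newman}, but we know of no earlier lower bound for general Markov models of FBM, or for algorithms. We use the sum-check protocol of Lund, Fortnow, Karloff and Nisan \cite{LFKN}, and we enforce truthful answers by a quadratic scoring rule, as in the rational proofs of Azar and Micali \cite{azar}. Complexity reductions for control problems go back to \cite{games,intractable}. A quasi-polynomial bound which is tight under ETH is known for a different class, the observable partially observed decision processes \cite{GMR}. In all these reductions the designer chooses the random environment. Here it is one fixed Gaussian process, which the controller cannot influence.

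This paper is organized as follows. Section \ref{prelim} fixes the setting. Section \ref{main} constructs the Markov chain and states the main results. Section \ref{proofs} proves the results on optimal stopping. Section \ref{examples} presents the hard control problems and the algorithm. The Appendix proves Proposition \ref{memory}.

\section{Preliminaries}\label{prelim}

The horizon is $[0,1]$. Let $B$ be a real Brownian motion with augmented filtration $\mathbb F=(\F_t)$. Fix $H\in(0,1)$, put $\gamma:=H-\frac12$ and let
$$B_H(t)=\int_0^tK_H(t,s)\,dB(s)$$
be the standard FBM, which also generates $\mathbb F$. We write $\|\cdot\|_2$ for the $L^2(\P)$ norm and $\|\cdot\|_\infty$ for the uniform norm. The positive constants $c,C$ may change from line to line. They depend only on $H$ and, for control problems, on the dimension of the state.

The explicit formulas for $K_H$ in \cite[Section 5.1]{nualart} show that $K_H$ is homogeneous of degree $\gamma$ and that
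\begin{equation}\label{K1}
\partial_tK_H(t,s)=c_H\,(t/s)^{\gamma}(t-s)^{\gamma-1},\qquad c_H\neq0\ \text{ if }H\ne\tfrac12 .
\end{equation}
In particular, $K_H(\cdot,s)$ is holomorphic on $\{\mathrm{Re}\,t>s\}$. They also give, for $0<s<t\le1$,
\begin{equation}\label{K2}
|K_H(t,s)|\le C\big(s^{-|\gamma|}+(t-s)^{-|\gamma|}\big),\qquad K_H(t,s)\ge c(t-s)^\gamma\ \text{ if }s\ge\tfrac14 .
\end{equation}
Since $|\gamma|<\frac12$, H\"older's inequality yields, for every Borel set $J\subset[0,t]$,
\begin{equation}\label{K3}
\int_JK_H(t,s)^2ds\le C|J|^{c}.
\end{equation}

\begin{lemma}\label{predictor}
Let $H\neq\frac12$, $t\in(\frac12,1]$ and $0<\eta<\frac18$. There is a signed measure $\mu$ on $[0,\frac12]$, of total variation at most $C/\eta$, such that $\|\E[B_H(t)|\F_{1/2}]-\int B_H\,d\mu\|_2\le C\eta^c$.
\end{lemma}
\begin{proof}
The prediction formula of \cite{SV} reads
$$
\E[B_H(t)|\F_{1/2}]=B_H(\tfrac12)+\frac{\sin\pi\gamma}{\pi}\int_0^{1/2}s^{-\gamma}(\tfrac12-s)^{-\gamma}I(s)\,dB_H(s),\qquad I(s):=\int_{1/2}^t\frac{z^\gamma(z-\frac12)^\gamma}{z-s}dz .
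$$
An integrand of bounded variation can be integrated by parts, which produces a measure $\mu$. If $\gamma<0$ and $x=\frac12-s$, then
$$x^{-\gamma}I(s)=\int_0^{(t-1/2)/x}(\tfrac12+xw)^\gamma\frac{w^\gamma}{1+w}\,dw$$
is bounded and increasing in $s$. So the integrand has variation at most $C$. If $\gamma>0$, then $I$ is bounded and increasing, and we restrict the integrand to $[\eta,\frac12-\eta]$. The restriction has variation at most $C/\eta$. The remainder has norm at most $C\eta^{1/2-\gamma}$ in $L^2[0,1]$, and for $H>\frac12$ the Wiener integral is bounded on this space.
\end{proof}

\begin{lemma}\label{mod}
If $G$ is Gaussian with standard deviation at least $L$, then the density of $G$ modulo $L$ lies between $1/(2L)$ and $2/L$.
\end{lemma}
\begin{proof}
By Poisson summation, $L$ times the density differs from $1$ by at most $2\sum_{j\ge1}e^{-2\pi^2j^2}<\frac12$.
\end{proof}

\noindent\textbf{Optimal stopping.} Let $\mathscr L$ be the class of Borel functionals $F$ of time and of a real c\`adl\`ag path such that
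$$
|F(t,\omega)-F(t',\omega')|\le |t-t'|+\|\omega(\cdot\wedge t)-\omega'(\cdot\wedge t')\|_\infty .
$$
Up to a constant factor, it contains the rewards of \cite[Section 5.2]{LOR}. We set $S(F):=\sup_\tau\E F(\tau,B_H)$, where $\tau\le1$ runs over $\mathbb F$-stopping times.

\begin{definition}
A \textbf{model} is a c\`adl\`ag process $Y$ on any probability space, adapted to a filtration $(\G_t)$, with $\E\|Y\|_\infty<\infty$. It is \textbf{$\epsilon$-accurate} if, with $\tau\le1$ running over $(\G_t)$-stopping times,
$$\Big|\sup_\tau\E F(\tau,Y)-S(F)\Big|\le\epsilon\quad\text{for every }F\in\mathscr L .$$
A \textbf{lattice} is a model of the form $Y(t)=y_j(\Xi_j)$ for $t_j\le t<t_{j+1}$, with $\G_t=\sigma(\Xi_j;t_j\le t)$. Here $0=t_0<t_1<\cdots$ are finitely many dates and $(\Xi_j)$ is a finite, possibly inhomogeneous, Markov chain. Its \textbf{size} is the number of possible pairs $(j,\Xi_j)$.
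\end{definition}

\noindent\textbf{Control.} For a progressively measurable $u$ with values in $[-1,1]$, let $X$ be the $\R^m$-valued solution of
$$
dX(t)=b(t,X(t),B_H(t),u(t))\,dt+\sigma(t,X(t),B_H(t))\,dB(t),\qquad X(0)=0,
$$
and let
\begin{equation}\label{V}
V:=\sup_{u,\tau}\E\Big[\int_0^\tau f(t,X(t),B_H(t),u(t))\,dt+g(\tau,X(\tau),B_H(\tau))\Big].
\end{equation}

\noindent\textbf{(A1)} The functions $b,\sigma,f,g$ are bounded by $1$ and are $1$-Lipschitz in each argument.

\smallskip
An algorithm receives $\epsilon$ and may query the data at rational points, to any prescribed precision. It must return $V$ within $\epsilon$. Its cost is the worst-case number of bit operations and queries. Our only unproved assumption is the following standard hypothesis \cite{IPZ}.

\smallskip
\noindent\textbf{(ETH)} For some $\delta>0$, 3-SAT with $v$ variables cannot be decided in time $O(2^{\delta v})$.

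\smallskip
Call a formula in conjunctive normal form \emph{sparse} if each clause has at most three literals and each variable occurs at most three times. By the sparsification lemma \cite{IPZ} and the linear-size reduction of \cite{tovey}, (ETH) implies the same statement for sparse formulas, with a smaller $\delta$.

\section{Construction of a lattice for $B_H$ and the main results}\label{main}

The next result describes the information which FBM stores. Its proof is given in the Appendix.

\begin{proposition}\label{memory}
Let $H\neq\frac12$. There are positive integers $\lambda_0,C_1$ with the following property. Given integers $\lambda_0\le\lambda\le k$, put $R:=\lfloor k^3/\lambda^2\rfloor$ and $n_0:=2^{C_1k}$. There are dates $\frac14=a_0<a_1<\cdots<a_R<\frac12$ and finite sums
$$
\ell_i=\sum_jw_{ij}B_H(t_{ij}),\qquad \tfrac12<t_{ij}\le\tfrac78,\qquad\sum_j|w_{ij}|\le n_0,\qquad 1\le i\le R,
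$$
such that the Gaussian martingales $M_i(t):=\E[\ell_i|\F_t]$ satisfy
\begin{equation}\label{shock}
\|M_i(a_i)-M_i(a_{i-1})\|_2\ge e^\lambda,\qquad\|M_i(\tfrac12)-M_i(a_i)\|_2\le1 .
\end{equation}
The numbers $a_i,t_{ij},w_{ij}$ are multiples of $1/n_0$. If $H$ is rational, they can be computed in time $n_0^C$.
\end{proposition}

\subsection{The lattice}\label{lattice}
Let $N=2^k$, $h=1/N$, $t_j=jh$ and $\xi_j:=h^{-1/2}(B(t_j)-B(t_{j-1}))$. Let $\bar\xi_j$ be the point of $N^{-3}\Z\cap[-N,N]$ nearest to $\xi_j$, and set
$$A_{lj}:=h^{-1/2}\int_{t_{j-1}}^{t_j}K_H(t_l,s)\,ds,\qquad 1\le j\le l\le N.$$
The state at time $t_j$ will be a compressed forecast of the remaining path. Let $E_j$ be the Euclidean space of vectors $(x_l)_{j\le l\le N}$ which, on each block $\{l;\,2^q\le l-j<2^{q+1}\}$, are polynomials in $l$ of degree at most $8k$. Its dimension is at most $r:=1+(k+1)(8k+1)$. Let $Q_j$ be the orthogonal projection onto $E_j$, followed by the rounding of all coordinates in a fixed orthonormal basis to multiples of $N^{-3}/r$. Define $\Xi_0:=0$ and
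\begin{equation}\label{chain}
\Xi_j:=Q_j\Big(\big(\Xi_{j-1}(l)+A_{lj}\bar\xi_j\big)_{l\ge j}\Big),\qquad Y(t):=\Xi_j(j)\ \text{ for }t_j\le t<t_{j+1}.
\end{equation}
If $H=\frac12$, we take for $E_j$ the space of constant vectors.

\begin{proposition}\label{upper}
The lattice (\ref{chain}) has size at most $e^{Ck^3}$, and at most $N^C$ if $H=\frac12$. Moreover, $\E\|Y-B_H\|_\infty^2\le CN^{-c}$, and the lattice is $CN^{-c}$-accurate.
\end{proposition}

\subsection{Main results}
Let $\mathcal N(\epsilon)$ be the smallest size of an $\epsilon$-accurate lattice.

\begin{theorem}\label{th1}
Let $H\neq\frac12$. For all sufficiently small $\epsilon$,
$$
\exp\big(c\log^3(1/\epsilon)\big)\le\mathcal N(\epsilon)\le\exp\big(C\log^3(1/\epsilon)\big).
$$
More generally, let $Y$ be any $\epsilon$-accurate model. Let $\Xi$ be a random variable such that each $\E[Y(t)|\G_{1/2}]$, $t\in(\frac12,1]$, is within $\epsilon$ in $L^1$ of a function of $\Xi$. Then $\Xi$ takes at least $\exp(c\log^3(1/\epsilon))$ values.
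\end{theorem}

It follows that the number of factors used in \cite{breneis} has the best possible order for optimal stopping, even if nonlinear dynamics are allowed.

\begin{corollary}\label{lifts}
Let $H\ne\frac12$, $A\geq1$ and let $Y$ be $\epsilon$-accurate. Suppose that each $\E[Y(t)|\G_{1/2}]$, $t\in(\frac12,1]$, is an $\epsilon^{-A}$-Lipschitz function of one vector $\zeta\in\R^D$ with $\|\zeta\|_2\le\epsilon^{-A}$. Then $D\ge(c/A)\log^2(1/\epsilon)$ for small $\epsilon$.
\end{corollary}

\begin{theorem}\label{th2}
Let $H\in(0,1)$ be rational and consider the problems (\ref{V}) under \textbf{(A1)}.

\noindent (i) For every $m$, a deterministic algorithm computes $V$ within $\epsilon\in(0,\frac12)$ at cost $\exp(C\log^3(1/\epsilon))$. If $H=\frac12$, the cost is $\epsilon^{-C}$.

\noindent (ii) Let $H\neq\frac12$ and assume \textbf{(ETH)}. For some $c>0$, no deterministic algorithm has cost
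\begin{equation}\label{cost}
O\Big(\exp\big(c\log^3(1/\epsilon)\big/(\log\log(1/\epsilon))^2\big)\Big).
\end{equation}
This holds even for $m=2$, $\sigma=0$, $g=0$ and $b(t,x,y,u)=u\,b_0(t)$. If \textbf{(ETH)} holds for randomized algorithms, the conclusion extends to algorithms which succeed with probability $\frac23$.
\end{theorem}

\begin{remark}
Theorem \ref{th1} is unconditional and has matching orders. It concerns models which serve all rewards at once, and it does not restrict simulation methods such as \cite{goldberg}. Theorem \ref{th2}(ii) restricts every method. However, it is conditional, it leaves a factor $(\log\log(1/\epsilon))^2$ open, and it uses the control $u$, so it says nothing about pure stopping.
\end{remark}

\section{Proofs of Proposition \ref{upper} and Theorem \ref{th1}}\label{proofs}

\noindent\textbf{Proof of Proposition \ref{upper}.}
Put $\theta_j:=(\sum_{i\le j}A_{li}\bar\xi_i)_{l\ge j}$. We first show that
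\begin{equation}\label{close}
\operatorname{dist}(\theta_j,E_j)\le CN^{-3}.
\end{equation}
For $H=\frac12$ the distance is zero. Otherwise, fix $s<t_j$ and a nonempty block, with $L=2^qh$. On the disc of center $t_j+3L/2$ and radius $L$ we have $\mathrm{Re}(t-s)\ge h/2$. There, (\ref{K1}) and (\ref{K2}) give $|K_H(t,s)|\le CN^2s^{-1/2}$. The block lies in the concentric disc of radius $L/2$. Hence the Taylor polynomial of degree $8k$ approximates $K_H(\cdot,s)$ on the block within $CN^{-6}s^{-1/2}$. Integrating in $s$, we see that each column $(A_{li})_{l\ge j}$, $i\le j$, is entrywise within $CN^{-6}$ of an element of $E_j$. Since $|\bar\xi_i|\le N$, (\ref{close}) follows.

Projections and restrictions are contractions. Therefore $|\Xi_j-\theta_j|\le|\Xi_{j-1}-\theta_{j-1}|+CN^{-3}$, and so $|\Xi_j-\theta_j|\le CN^{-2}$. By Cauchy--Schwarz, $\sum_iA_{li}^2\le1$, which gives $|\theta_j|\le2N^2$. Thus $\Xi_j$ takes at most $(CrN^5)^{\dim E_j}$ values. This proves the bounds on the size.

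The variable $\sum_{j\le l}A_{lj}\xi_j$ is obtained from $B_H(t_l)$ by replacing $K_H(t_l,\cdot)$ by its averages over the grid cells. By homogeneity, $s\partial_sK_H=\gamma K_H-t\partial_tK_H$, so that $|\partial_sK_H(t,s)|\le C\min(s,t-s)^{-3}$. On the cells at distance at least $h^{1/6}$ from $0$ and $t_l$, averaging therefore changes the kernel by at most $Ch^{1/2}$. On the other cells we use (\ref{K3}). So the error at $t_l$ is Gaussian with variance at most $Ch^c$. Replacing $\xi$ by $\bar\xi$ changes each sum by at most $|\xi-\bar\xi|$, whose $L^2$ norm is at most $CN^{-2}$. The Gaussian maximal inequality and the H\"older continuity of $B_H$ now give $\E\|Y-B_H\|^2_\infty\le CN^{-c}$.

Let $F\in\mathscr L$. Replacing $B_H$ by $Y$, or rounding a stopping time up to the grid, changes the expected reward by at most $CN^{-c}$. It remains to compare the values of the reward $F(t_j,Y)$ in the filtrations $(\F_{t_j})$ and $(\G_{t_j})$. They are equal. Indeed, $\Xi_{j+1}$ is a function of $\Xi_j$ and of a variable independent of $\F_{t_j}$, so backward induction in $(\F_{t_j})$ produces a function of $\Xi_0,\ldots,\Xi_j$. This is the analogue of \cite[Proposition 3.1]{LOR}. \qed

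\medskip
For the lower bound, we first show that an accurate model must use the true predictor of FBM. Let $\chi(t):=(8t-7)^+$.

\begin{lemma}\label{test}
Let $H\neq\frac12$. There is $a=a(H)\in(0,\frac14]$ such that the following holds for every $\epsilon$-accurate model with $\epsilon$ small. For each $t^*\in(\frac12,\frac78]$ there is a $C\epsilon^{-1/2}$-Lipschitz functional $\psi_{t^*}$ of the path on $[0,\frac12]$ such that
$$
\E\big|\E[B_H(t^*)|\F_{1/2}]-\psi_{t^*}(B_H)\big|\le\epsilon^a,\qquad\E\big|\E[Y(t^*)|\G_{1/2}]-\psi_{t^*}(Y)\big|\le\epsilon^a .
$$
\end{lemma}
\begin{proof}
Let $\eta=\sqrt\epsilon$, $P=\log(1/\epsilon)$, and let $\kappa$ be the projection of $\R$ onto $[-P,P]$. With $\mu$ from Lemma \ref{predictor}, put $\psi_{t^*}(\omega):=\kappa(\int\omega\,d\mu)$. The first estimate follows from that lemma and from Gaussian tails.

Set $D(\omega):=\kappa(\omega(t^*))-\psi_{t^*}(\omega)$, so that $|D|\le2P$, and
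$$
F^\pm(t,\omega):=-2P(1-\chi(t))\min\Big\{1,\frac{(t-\frac12)^+}{\eta}\Big\}\pm\chi(t)D(\omega).
$$
These rewards belong to $(CP/\eta)\mathscr L$. We have $F^\pm(t,\cdot)\le0$ for $t\le\frac12+\eta$, and $F^\pm(t,\cdot)\le\pm D$ for later $t$. Hence
$$
S(F^\pm)\le\E\big|\E[D(B_H)|\F_{1/2+\eta}]\big|\le C\eta^c ,
$$
by (\ref{K3}), Lemma \ref{predictor} and Gaussian tails. In the model, one may stop at time $1$ if $\pm\E[D(Y)|\G_{1/2}]>0$, and at time $\frac12$ otherwise. This rule earns $\E(\pm\E[D(Y)|\G_{1/2}])^+$. Accuracy therefore gives
$$\E\big|\E[D(Y)|\G_{1/2}]\big|\le C\eta^c+CP\epsilon/\eta.$$
Finally, the reward $(\sup_{s\le t}|\omega(s)|-P)^+$ belongs to $\mathscr L$ and increases with $t$. Accuracy and Fernique's theorem show that $\E|Y(t^*)-\kappa(Y(t^*))|\le2\epsilon$. The second estimate follows.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{th1}.}
The upper bound follows from Proposition \ref{upper}. In a lattice, the forecasts $\E[Y(t)|\G_{1/2}]$ are functions of the state occupied at time $\frac12$. So it suffices to prove the last assertion. Let $m_t(\Xi)$ be the approximation of $\E[Y(t)|\G_{1/2}]$ given by the hypothesis.

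Apply Proposition \ref{memory} with $\lambda=\max(\lambda_0,12)$ and $k=\lfloor c_1\log(1/\epsilon)\rfloor$, where $c_1$ is so small that $Rn_0\le\epsilon^{-a/2}$. Then $R\ge c\log^3(1/\epsilon)$. Let $\mathcal C\subset\R^R$ be the set of possible values of $(\sum_jw_{ij}m_{t_{ij}}(\Xi))_{i\le R}$. We may assume it is finite, and we bound its cardinality from below. Put
$$
\Phi(\omega):=1\wedge\min_{x\in\mathcal C}\sum_{i=1}^R\Big|\sum_jw_{ij}\psi_{t_{ij}}(\omega)-x_i\Big|.
$$
Lemma \ref{test} gives $\E\Phi(Y)\le2Rn_0\epsilon^a$. The reward $\chi(t)\Phi(\omega)$ increases with $t$ and belongs to $CRn_0\epsilon^{-1/2}\mathscr L$. Hence $\E\Phi(B_H)\le\E\Phi(Y)+CRn_0\epsilon^{1/2}$. Using the first estimate of Lemma \ref{test}, we obtain
$$
\E\Big[1\wedge\min_{x\in\mathcal C}\sum_{i=1}^R|M_i(\tfrac12)-x_i|\Big]\le C\epsilon^{a/2}.
$$
So the minimum is less than $1$ with probability at least $\frac12$. By (\ref{shock}) and Markov's inequality, $\sum_i|M_i(\frac12)-M_i(a_i)|\le10R$ with probability at least $\frac9{10}$. Consequently,
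\begin{equation}\label{cover}
\frac25\le\sum_{x\in\mathcal C}\P\Big\{\sum_{i=1}^R|M_i(a_i)-x_i|\le11R\Big\}\le e^{11R}\sum_{x\in\mathcal C}\E\prod_{i=1}^Re^{-|M_i(a_i)-x_i|}.
\end{equation}
Given $\F_{a_{i-1}}$, the first $i-1$ factors are known, and $M_i(a_i)$ is Gaussian with standard deviation at least $e^\lambda$. So the $i$-th factor has conditional expectation at most $2e^{-\lambda}/\sqrt{2\pi}\le e^{-\lambda}$. Thus (\ref{cover}) gives $\#\mathcal C\ge\frac25e^{(\lambda-11)R}\ge\frac25e^R$. \qed

\medskip
\noindent\textbf{Proof of Corollary \ref{lifts}.}
Put $L=\epsilon^{-A}$ and take an $\epsilon/(2L)$-net of the ball of radius $2L^3/\epsilon$, with at most $(CL^4/\epsilon^2)^D$ points. Let $\Xi$ be the point of the net nearest to $\zeta$ if $\zeta$ lies in the ball, and $0$ otherwise. Then $\E|\zeta-\Xi|\le\epsilon/L$, so Theorem \ref{th1} applies to $\Xi$. It gives $CAD\log(1/\epsilon)\ge c\log^3(1/\epsilon)$. \qed

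\section{Examples of non-Markovian control problems}\label{examples}

In this section, $H$ is rational. We construct hard problems in discrete time, transfer them to the class (\ref{V}), and then describe the algorithm.

\subsection{Switching problems driven by fractional Brownian motion}

\begin{definition}
A \textbf{switching problem of size $n$} consists of dates $\frac14\le t_1<\cdots<t_L\le\frac78$ in $\Z/n$ and of rewards $\phi_j(z,z',y)\in[0,n]$, for modes $z,z'\in\{0,\ldots,n\}$, which depend on $y\in\R$ only through $\lfloor ny\r\rfloor$. Its value is
$$W:=\sup\E\sum_{j=1}^L\phi_j\big(z_{j-1},z_j,B_H(t_j)\big),$$
where $z_0=0$ and the supremum is over $\F_{t_j}$-measurable modes $z_j$.
\end{definition}

\begin{proposition}\label{hard}
Let $H\neq\frac12$ and let $v$ be large. Given a sparse formula with $v$ variables and a prime $p\in[v^2,2v^2]$, one can construct two switching problems of size $n\le\exp(Cv^{1/3}\log^{2/3}v)$ whose values $W_1,W_0$ satisfy the following. If $p$ divides the number of satisfying assignments, then $W_1-W_0\ge70v$. Otherwise, $W_1-W_0\le20v$. The construction and the evaluation of the rewards take time polynomial in $n$ and in the length of the argument.
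\end{proposition}

The controller will play the prover in the sum-check protocol. A mode is too small to hold all the challenges, so she has to repeat them herself at the end. Random audits against the future of $B_H$ make it unprofitable to lie.

\begin{proof}
Write a literal as $x_i$ or $1-x_i$, and define a polynomial over the field $\Z/p\Z$ by
\begin{equation}\label{Pi}
\Pi(x_1,\ldots,x_v):=\prod_{\text{clauses}}\Big(1-\prod_{\text{literals of the clause}}(1-\text{literal})\Big).
\end{equation}
It has degree at most $3$ in each variable. Let $\Pi_i(x_1,\ldots,x_i)$ be its sum over $x_{i+1},\ldots,x_v\in\{0,1\}$. Then $\Pi_0$ is the number of satisfying assignments modulo $p$.

\smallskip
\emph{Step 1: the challenges.} Apply Proposition \ref{memory} with $\lambda=\lceil7\log v\rceil$ and the least $k$ such that $k^3\ge6v\lambda^2$. Put $n:=n_0^6$, which satisfies the stated bound and exceeds any fixed power of $v$. For $i\le v$, write $M^i:=M_{2i}$ and
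$$
\rho(\theta):=\lfloor\theta/v^4\rfloor\bmod p,\qquad\rho_i:=\rho\big(M^i(a_{2i})\big).
$$
Since $e^\lambda\ge pv^4$, (\ref{shock}) and Lemma \ref{mod} give
\begin{equation}\label{fresh}
\P\{\rho_i=x\,|\,\F_{a_{2i-1}}\}\le2/p\quad\text{for every }x\in\Z/p\Z .
\end{equation}
Let $G$ be the event that, for all $i\le v$,
$$
\operatorname{dist}\big(M^i(a_{2i}),v^4\Z\big)>4v^2,\qquad\sup_{a_{2i}\le t\le1/2}|M^i(t)-M^i(a_{2i})|\le v^2 .
$$
By Lemma \ref{mod} and Kolmogorov's inequality, $\P(G^c)\le v(16v^{-2}+v^{-4})\le17/v$. On $G$,
\begin{equation}\label{stable}
t\in[a_{2i},\tfrac12]\ \text{ and }\ |\theta-M^i(t)|\le2v^2\quad\Longrightarrow\quad\rho(\theta)=\rho_i .
\end{equation}

\emph{Step 2: the rules.} A \emph{report} is an integer $\theta$ with $|\theta|\le n_0^2$, chosen by the controller. Fix a bonus $\beta\in\{0,100v\}$ and put $c_0:=0$.

\begin{itemize}
\item[(a)] At date $a_{2i-1}$, $1\le i\le v$, the controller chooses a polynomial $q_i$ over $\Z/p\Z$ of degree at most $3$. A flag is raised if $q_i(0)+q_i(1)\neq c_{i-1}$.
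\item[(b)] At date $a_{2i}$, she makes a report $\theta$ on variable $i$, and we set $c_i:=q_i(\rho(\theta))$.
\item[(c)] At the dates $a_{2v+1},a_{2v+2},\ldots$, she makes one report for each occurrence of a variable in the formula, clause by clause. The values $\rho(\theta)$ are substituted for these occurrences in (\ref{Pi}). The flag is raised if the result differs from $c_v$.
\item[(d)] A report $\theta$ on variable $i$, made at date $a_l$, is \emph{audited} at date $a_{l+1}$ if $v^2$ divides $\lfloor n_0^2B_H(a_{l+1})\rfloor$. The first audit ends the procedure. The controller then receives $2\theta\bar\ell_{2i}-\theta^2$, paid over the dates $t_{2i,j}$. Here $\bar\ell_{2i}$ is $\ell_{2i}$ with each value of $B_H$ rounded down to $n_0^{-5}\Z$ and truncated to $[-n_0,n_0]$.
\item[(e)] A raised flag does not interrupt (a)--(d). If there has been neither an audit nor a flag, the run is \emph{accepted} and she receives $\beta$.
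\end{itemize}

There are at most $4v$ reports, and all of (a)--(c) and all audits take place by date $a_{5v+1}$. The mode records the flag, the current $c_i$ and $q_i$, two partial products for (c), the latest report and the index of an audited report. This requires at most $v^{16}n_0^2\le n$ modes.

Along any sequence of modes, the absolute values of the above payments add up to at most $4n_0^4$. We charge $10n_0^4$ for each transition which breaks the rules. A strategy is then improved by obeying the rules from its first violation on, so only legal strategies matter. Adding one constant to all rewards puts them in $[0,n]$ and does not affect the difference of two values. We ignore this constant below. Let $W_1$ and $W_0$ correspond to $\beta=100v$ and $\beta=0$.

\smallskip
\emph{Step 3: the payoff.} Let $l$ run over the indices of the report dates. Write $\theta_l$ for the report at $a_l$ and $i(l)$ for its variable. Let $A_l$ be the event that the first audit concerns this report. Neither $i(l)$ nor $A_l$ depends on the strategy.

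By (\ref{K2}), the conditional standard deviation of $B_H(a_{l+1})$ given $\F_{a_l}$ is at least $c/n_0\ge v^2/n_0^2$. By Lemma \ref{mod}, on the event that no earlier report is audited,
\begin{equation}\label{coin}
\frac1{2v^2}\le\P(A_l|\F_{a_l})\le\frac2{v^2}.
\end{equation}
Replacing $\bar\ell_{2i}$ by $\ell_{2i}$ changes the expected payoff by at most $4v\cdot2n_0^2\cdot n_0\cdot2n_0^{-5}\le1$. Since $A_l$ and $\theta_l$ are $\F_{1/2}$-measurable, we may then replace $\ell_{2i}$ by $M^i(\frac12)$. So every legal strategy earns, up to an error of at most $1$,
\begin{equation}\label{payoff}
W_*+\beta\,\P\{\text{accepted}\}-\mathrm{Loss},\qquad\mathrm{Loss}:=\sum_l\E\Big[\mathds 1_{A_l}\big(\theta_l-M^{i(l)}(\tfrac12)\big)^2\Big],
\end{equation}
where $W_*:=\sum_l\E[\mathds 1_{A_l}M^{i(l)}(\frac12)^2]$ does not depend on the strategy or on $\beta$.

Call a strategy \emph{truthful} if $\theta_l$ is always the admissible integer nearest to $M^{i(l)}(a_l)$. Since $\|\ell_i\|_2\le n_0$, the probability that some $|M^{i(l)}(a_l)|$ exceeds $n_0^2$ is at most $1/v$. Also, (\ref{shock}) gives $\|\theta_l-M^{i(l)}(\frac12)\|_2\le2$. A truthful strategy thus has $\mathrm{Loss}\le16v$, and
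\begin{equation}\label{W0}
W_*-16v-1\le W_0\le W_*+1 .
\end{equation}

\emph{Step 4: the case $\Pi_0=0$.} Let the controller be truthful and choose $q_i=\Pi_i(\rho_1,\ldots,\rho_{i-1},\cdot)$. On $G$, if no report is truncated, (\ref{stable}) shows that every report on variable $i$ yields $\rho_i$. Then no flag is raised. By (\ref{coin}), an audit has probability at most $8/v$. So the run is accepted with probability at least $1-26/v$. By (\ref{payoff}) and (\ref{W0}), $W_1-W_0\ge100v-2600-16v-2\ge70v$.

\smallskip
\emph{Step 5: the case $\Pi_0\ne0$.} Take any legal strategy. Let $L_l\in\F_{a_l}$ be the event that no earlier report is audited and $|\theta_l-M^{i(l)}(a_l)|>2v^2$. On $A_l\cap L_l$, the square in (\ref{payoff}) is at least $v^4$, unless $|M^{i(l)}(\frac12)-M^{i(l)}(a_l)|>v^2$. The latter event has probability at most $2e^{-v^4/2}$. By (\ref{coin}),
\begin{equation}\label{lie}
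\mathrm{Loss}\ge v^4\sum_l\Big(\frac{\P(L_l)}{2v^2}-2e^{-v^4/2}\Big)\ge100v\,\P\Big(\bigcup_lL_l\Big)-1 .
\end{equation}
Suppose that the run is accepted, $G$ occurs and no $L_l$ occurs. By (\ref{stable}), every report on variable $i$ yields $\rho_i$. Hence $c_v=\Pi_v(\rho_1,\ldots,\rho_v)$, while $c_0\neq\Pi_0$. Let $i$ be the first index with $c_i=\Pi_i(\rho_1,\ldots,\rho_i)$. The polynomial
$$q_i-\Pi_i(\rho_1,\ldots,\rho_{i-1},\cdot)$$
vanishes at $\rho_i$. It is not zero, because its values at $0$ and $1$ add up to $c_{i-1}-\Pi_{i-1}(\rho_1,\ldots,\rho_{i-1})\ne0$. For each fixed $i$ this polynomial is $\F_{a_{2i-1}}$-measurable (put $q_i=0$ after an audit), and when nonzero it has at most three roots. By (\ref{fresh}), the situation just described has probability at most $6v/p\le6/v$. Therefore
$$\P\{\text{accepted}\}\le\P\Big(\bigcup_lL_l\Big)+\frac{23}v .$$
Together with (\ref{payoff}) and (\ref{lie}), this gives $W_1\le W_*+2302$. By (\ref{W0}), $W_1-W_0\le20v$.
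\end{proof}

\subsection{Steering a point in the plane}

\begin{proposition}\label{embed}
There is an integer $A=A(H)$ with the following property. From a switching problem of large size $n$ and value $W$, one can construct a problem (\ref{V}) satisfying \textbf{(A1)}, with $m=2$, $\sigma=0$, $g=0$ and $b=u\,b_0(t)$, such that $|n^AV-W|\le1/n$. Queries to its data can be answered in polynomial time from the rewards $\phi_j$.
\end{proposition}
\begin{proof}
Identify the mode $z$ with the point $z/n\in[0,1]$. Extend $\phi_j$ to $[0,1]^2$ by bilinear interpolation, and then to $\R^2$ by projecting each argument onto $[0,1]$. Put $\zeta:=n^{-6}$ and let $\tilde\phi_j(x,x',y)$ be the average of $\phi_j(x,x',\cdot)$ over $[y,y+\zeta]$. This function is $n^7$-Lipschitz in each argument.

By Lemma \ref{mod}, $B_H(t_j)$ is within $2\zeta$ of $\Z/n$ with probability at most $8n\zeta$. Hence, if $\|y-B_H(t_j)\|_2\le\zeta^2$, then outside an event of probability $9n\zeta$,
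\begin{equation}\label{swap}
\tilde\phi_j(\cdot,\cdot,y)=\phi_j(\cdot,\cdot,y)=\phi_j(\cdot,\cdot,B_H(t_j)).
\end{equation}
Making such a replacement at all dates changes the payoff of any strategy by at most $9n^3\zeta=9n^{-3}$.

Let $\eta:=n^{-A_1}$ with $A_1\geq2$, and set
$$J:=\bigcup_j[t_j,t_j+\eta],\qquad y_j:=\int_{[0,t_j]\setminus J}K_H(t_j,s)\,dB(s).$$
By (\ref{K3}), we can fix the integer $A_1$ so that $y_j$, and $B_H(t)$ for $t\in[t_j,t_j+2\eta]$, are within $\zeta^2$ of $B_H(t_j)$ in $L^2$. Let $\Delta(t):=\min(t,\eta-t)^+$, whose integral is $\nu:=\eta^2/4$. Index the two coordinates of $\R^2$ modulo $2$, let $e^j$ be the unit vectors, and define
$$
b_0(t):=\sum_j\Delta(t-t_j)\,e^j,\qquad f(t,x,y):=\frac{n^{-A}}\nu\sum_j\Delta(t-t_j-\eta)\,\tilde\phi_j\Big(\frac{x^{j-1}}\nu,\frac{x^j}\nu,y\Big).
$$
For $A$ large, \textbf{(A1)} holds. Since $f\ge0$ and $g=0$, we may take $\tau=1$.

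During $[t_j,t_j+\eta]$, only the coordinate $X^j$ moves, and $X^j/\nu$ can be changed by any amount in $[-1,1]$. During $[t_j+\eta,t_j+2\eta]$, both coordinates are frozen and the $j$-th reward is collected. Every switching strategy can thus be copied, and (\ref{swap}) gives $n^AV\ge W-9n^{-3}$.

Conversely, take any control, and let $x_j$ be the projection of $X^j(t_j+\eta)/\nu$ onto $[0,1]$, with $x_0=0$. By two uses of (\ref{swap}), $n^A$ times its payoff is at most $\E\sum_j\phi_j(x_{j-1},x_j,y_j)+18n^{-3}$. Round each $x_j$ to a neighboring mode without bias, using independent uniform variables. By bilinearity, the expectation does not change. These uniform variables and the increments of $B$ on $J$ are independent of the increments of $B$ off $J$, which determine all the $y_j$. By Fubini's theorem, we can freeze the former at values for which the expectation does not decrease. The $j$-th mode then depends only on the increments off $J$ before $t_j$, so it is $\F_{t_j}$-measurable. A last use of (\ref{swap}) gives $n^AV\le W+27n^{-3}$.
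\end{proof}

\noindent\textbf{Proof of Theorem \ref{th2}(ii).}
Suppose that an algorithm has cost (\ref{cost}), and take a sparse formula with $v$ variables, $v$ large. Its number of satisfying assignments is at most $2^v$. If this number is not zero, it has at most $v$ prime divisors. The interval $[v^2,2v^2]$ contains at least $v+1$ primes. So the formula is unsatisfiable if and only if each of $v+1$ such primes divides this number.

By Propositions \ref{hard} and \ref{embed}, each divisibility is decided by two runs of the algorithm with $\epsilon=n^{-A-1}$. Since $\log(1/\epsilon)\le Cv^{1/3}\log^{2/3}v$, we have
$$\frac{\log^3(1/\epsilon)}{(\log\log(1/\epsilon))^2}\le Cv .$$
Including the time spent on answering queries, satisfiability is decided in time $\exp(Ccv+o(v))$, where $c$ is the constant in (\ref{cost}). For small $c$, this contradicts \textbf{(ETH)}. For a randomized algorithm, we repeat each run $v$ times and take the median. \qed

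\subsection{How to compute optimal values?}
We now prove Theorem \ref{th2}(i). Append the accumulated running reward to $X$ as one more coordinate. We may then assume that $f=0$ and that $g$ is Lipschitz. With the lattice of Section \ref{lattice} and controls $u_j\in h\Z\cap[-1,1]$, define $\hat X_0:=0$ and
$$
\hat X_{j+1}:=\Big[\hat X_j+h\,b(t_j,\hat X_j,Y(t_j),u_j)+\sqrt h\,\sigma(t_j,\hat X_j,Y(t_j))\,\bar\xi_{j+1}\Big],
$$
where $[\cdot]$ rounds each coordinate to $N^{-3}\Z$. Let $\hat V$ be the supremum of $\E g(t_\iota,\hat X_\iota,Y(t_\iota))$ over controls and stopping indices $\iota$ adapted to $(\F_{t_j})$. We claim that
\begin{equation}\label{rate}
|V-\hat V|\le CN^{-c}.
\end{equation}

Given a discrete strategy, hold $u_j$ constant on $[t_j,t_{j+1})$ and let $X$ be the corresponding state. Proposition \ref{upper}, Doob's inequality and Gronwall's lemma give
\begin{equation}\label{euler}
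\E\max_j|\hat X_j-X(t_j)|^2\le CN^{-c}.
\end{equation}
Hence $\hat V\le V+CN^{-c}$.

Conversely, let $(u,\tau)$ be a continuous-time strategy with state $X$. Take independent uniform variables $U_j$ on $[0,1]$, independent of $B$. Put $u_0=0$ and, for $j\ge1$, let $u_j$ be $u(t_{j-1}+hU_j)$ rounded to $h\Z$. Write $b_j(\cdot):=b(t_j,X(t_j),B_H(t_j),\cdot)$. Given $B$, the variables
$$
h\,b_j\big(u(t_{j-1}+hU_j)\big)-\int_{t_{j-1}}^{t_j}b_j(u(s))\,ds
$$
are independent, centered and bounded by $Ch$. So their partial sums have a maximum of order $\sqrt h$ in $L^2$. The partial sums of the integrals differ from the drift of $X$ by $O(h^c)$ in $L^2$, by the H\"older continuity of $X$ and $B_H$. The same Gronwall argument therefore proves (\ref{euler}). Rounding $\tau$ up to the grid and freezing the $U_j$ at favorable values, we get $V\le\hat V+CN^{-c}$. This proves (\ref{rate}).

The pair $(\Xi_j,\hat X_j)$ is a controlled Markov chain. Since $|\hat X_j|\le CN^2$, it has at most $N^C$ times as many nodes as the lattice, with $N^C$ actions and successors per node. Backward induction computes $\hat V$ at cost $e^{Ck^3}$, and at cost $N^C$ if $H=\frac12$. The numbers $A_{lj}$, the bases of $E_j$ and the law of $\bar\xi_j$ can be computed to any inverse polynomial precision in polynomial time. Errors of this size, and similar errors in the queried data, only change the constants above. Taking $N$ to be a suitable power of $1/\epsilon$ completes the proof. By (\ref{euler}), the optimal strategy of the chain, run on the increments of $B$, is also $CN^{-c}$-optimal for (\ref{V}). \qed

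\section{Appendix: Proof of Proposition \ref{memory}}

Put $\eta:=(\lambda/k)^2\le1$, $x_i:=\frac14(1+3\eta)^{-i}$ and $a_i:=\frac12-x_i$. Since $\eta R\le k$, we have $x_R\ge e^{-3k}/4$. Fix $i\ge1$ and write $\delta:=x_i$. For $s\in[\frac14,\frac12]$, we use the variables
$$
x:=\tfrac12-s,\qquad y:=\frac\delta{\delta+x},\qquad z:=3-4y .
$$
The interval $[a_i,\frac12]$ corresponds to $z\in[-1,1]$, and earlier times correspond to $z>1$.

\smallskip
\emph{Step 1: a kernel which is large just before $a_i$ and small afterwards.} Let $U_{k-1}$ be the Chebyshev polynomial of the second kind, so that $U_{k-1}(\cos\varphi)=\sin(k\varphi)/\sin\varphi$. Put $Q:=(U_{k-1}/k)^2$. On $[-1,1]$ we have $Q(z)\le\min\{1,k^{-2}(1-|z|)^{-1}\}$, and hence
\begin{equation}\label{Q1}
\int_{-1}^1Q(z)^2dz\le4k^{-2}.
\end{equation}
The polynomial $Q$ increases on $[1,\infty)$. For $\varphi=\lambda/k\le1$ we have $\cosh\varphi\le1+\eta$ and $\sinh\varphi\le2\varphi$. Thus
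\begin{equation}\label{Q2}
Q(z)\ge\Big(\frac{\sinh\lambda}{2\lambda}\Big)^2\quad\text{for }z\ge1+\eta .
\end{equation}
Define
$$
\varphi_i(s):=c_H\,k\,\delta^{-1/2}s^{-\gamma}y^{1-\gamma}Q(3-4y).
$$
For $x\le\delta$ we have $dz/dx\ge1/\delta$, so (\ref{Q1}) gives
\begin{equation}\label{late}
\int_{a_i}^{1/2}\varphi_i(s)^2ds\le C .
\end{equation}
If $1+2\eta\le x/\delta\le1+3\eta$, then $s\in[a_{i-1},a_i]$, $y\ge\frac15$ and $z-1=2(x-\delta)/(x+\delta)\ge\eta$. By (\ref{Q2}) and $c_H\neq0$,
\begin{equation}\label{edge}
\int_{a_{i-1}}^{a_i}\varphi_i(s)^2ds\ge ck^2\eta\Big(\frac{\sinh\lambda}{2\lambda}\Big)^4\ge ce^{3\lambda}.
\end{equation}

\emph{Step 2: this kernel is a functional of $K_H(\cdot,s)$.} Write $Q(3-4y)=\sum_{l\le2k}q_ly^l$. The zeros of $U_{k-1}$ lie in $[-1,1]$ and its leading coefficient is $2^{k-1}$. So $|Q(3-4y)|\le16^{2k}$ for complex $|y|\le1$, and $|q_l|\le16^{2k}$. Let $t^*:=\frac12+\delta$. By (\ref{K1}), at the point $t=t^*+\delta\zeta$,
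$$
t^{-\gamma}\partial_tK_H(t,s)=c_Hs^{-\gamma}\delta^{\gamma-1}y^{1-\gamma}\sum_{l\ge0}\binom{\gamma-1}{l}y^l\zeta^l .
$$
Since $1-\gamma>\frac12$, we have $|\binom{\gamma-1}l|\ge c/(l+1)$. For $F$ holomorphic near the disc $D_1:=\{|t-t^*|\le\delta/4\}$, let $F_l$ be the coefficient of $\zeta^l$ in $t^{-\gamma}F'(t)$ at $t=t^*+\delta\zeta$, and put
$$
\Gamma(F):=k\,\delta^{1/2-\gamma}\sum_{l\le2k}q_l\binom{\gamma-1}l^{-1}F_l .
$$
Then $\Gamma(K_H(\cdot,s))=\varphi_i(s)$. By Cauchy's estimates and $\delta\ge e^{-3k}/4$,
\begin{equation}\label{Gamma}
|\Gamma(F)|\le e^{Ck}\sup_{D_1}|F| .
\end{equation}

\emph{Step 3: passing to point values.} Let $t_{i0},\ldots,t_{iJ}$ be equally spaced points of $[t^*,t^*+\delta/8]\subset(\frac12,\frac78)$, including both endpoints. Let $\mathcal L_j$ be the Lagrange polynomials of these nodes, and put $w_{ij}:=\Gamma(\mathcal L_j)\in\R$. Each node is within $3\delta/8$ of every point of $D_1$. It is at distance at least $6\delta/8$ from the boundary of $D_2:=\{|t-t^*|\le7\delta/8\}$. Hermite's remainder formula gives, for $F$ holomorphic near $D_2$,
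$$
\sup_{D_1}\Big|F-\sum_jF(t_{ij})\mathcal L_j\Big|\le2^{-J}\sup_{D_2}|F| .
$$
By (\ref{K1}) and (\ref{K2}), $\sup_{D_2}|K_H(\cdot,s)|\le C/\delta$ for $s\in[\frac14,\frac12]$. Taking $J=C'k$ with a large integer $C'$, we deduce from (\ref{Gamma}) that
\begin{equation}\label{approx}
\Big|\sum_jw_{ij}K_H(t_{ij},s)-\varphi_i(s)\Big|\le1\quad\text{for }s\in[\tfrac14,\tfrac12].
\end{equation}
Moreover, $\sup_{D_1}|\mathcal L_j|\le(3J)^J/(j!\,(J-j)!)\le(6e)^J$, so that $\sum_j|w_{ij}|\le e^{Ck}$.

\smallskip
\emph{Step 4: normalization and rounding.} For $t\le\frac12$,
$$M_i(t)=\int_0^t\sum_jw_{ij}K_H(t_{ij},s)\,dB(s).$$
By (\ref{late}), (\ref{edge}) and (\ref{approx}), the first norm in (\ref{shock}) is at least $ce^{3\lambda/2}-1$, and the second is at most $C$. Divide all weights by a fixed integer larger than $2C$, and take $\lambda_0$ large. The two norms are then at least $e^\lambda+1$ and at most $\frac12$, respectively.

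Finally, round $a_i,t_{ij},w_{ij}$ to multiples of $1/n_0$, with errors at most $1/n_0$. The integrand of $M_i$ is bounded by $e^{Ck}$ on $[\frac14,\frac12]$, so moving the dates changes the two norms by at most $e^{Ck}n_0^{-1/2}$. Moving the nodes and the weights changes $\ell_i$ by at most $e^{Ck}n_0^{-H}$ in $L^2$. The gaps between the dates, and the distances from the dates and the nodes to $\frac12$, are at least $e^{-Ck}$. For $C_1$ large, all the stated inequalities therefore hold after rounding. The weights are explicit expressions in rational numbers and, for rational $H$, in rational powers of them. So they can be computed to the required precision in time $n_0^C$. \qed

\end{document}
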